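# The information limit of group testing for prevalence estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal designs for estimating a prevalence from pooled tests have been derived within restricted classes, usually disjoint pools tested once. We remove this restriction and allow pools to overlap, be retested and be chosen adaptively. For an error-free assay we prove that Fisher information is subadditive over tests. This determines the optimal strategies exactly, for every prevalence, number of tests and limit on pool size. It also gives the sharp constant for approximately counting defective items. For an assay with unknown sensitivity and specificity we determine the optimum up to a constant factor at all prevalences up to 1/2, and find its exact asymptotics for rare traits. In that regime, not knowing the error rates costs nothing to first order, and the best disjoint design is worse by an unbounded factor.

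## 1. Problem and results

### Model

Individuals are independently positive with probability $p\in(0,1)$. A pool is truly positive if it contains a positive individual. A test has false negative rate $\alpha$ and false positive rate $\beta$. Given the true statuses, errors are independent across tests, including retests. As in Huang, Huang, Shedden and Wong [1], specimens are plentiful and the cost is the number of tests.

A **strategy** chooses finite pools $S_1,S_2,\dots$ using earlier results and a recorded random seed. It stops after a bounded, possibly random, number $T$ of tests.

Put $\lambda=-\log(1-p)$ and $\theta=\log\lambda$. Let $I$ be the Fisher information about $\theta$ in the whole record. For small $p$, $1/I$ is the Cramér–Rao bound on the relative variance of an estimator of $p$.

One error-free test on $m$ new individuals has information $j(\lambda m)$, where
$$j(x)=\frac{x^2}{e^x-1},\qquad j(0)=0 .$$
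Write
$$\kappa=\max_x j(x)=j(1.5936\ldots)=0.6476\ldots,\qquad \kappa_M(p)=\max_{1\le m\le M}j(\lambda m).$$

### Previous results

For disjoint error-free pools, the optimal size of about $1.594/p$ is classical (Thompson [2]). So is the constant $\pi^2/6$ for geometric dilution series (Fisher [3]). Sobel and Elashoff [4] and Chen and Swallow [5] studied whether retesting helps, for particular retesting schemes. Pettie and Wang [6] treat a related model with a triangular dependence structure, where information adds by the chain rule.

Tu, Litvak and Pagano [7] optimized a common pool size for known error rates. Huang et al. [1] found the optimal disjoint designs for unknown error rates. Extensions to costs and other criteria [8, 9] also use disjoint pools.

Lower bounds for unrestricted strategies come from the problem of counting the defectives among $N$ items. Bshouty et al. [10] prove that relative error $\varepsilon$ with failure probability $\delta$ needs $\Omega(\varepsilon^{-1}\log(1/\delta))$ adaptive tests. The corresponding term in their upper bound is $O(\varepsilon^{-2}\log(1/\delta))$. Non-adaptive estimation within a constant factor needs $\Omega(\log N)$ tests [11]. To my knowledge, the optimal precision over all strategies was not known even without errors.

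### Error-free assays

The **trimmed pool** at step $t$ is $S_t$ with the members of earlier negative pools removed. Let $m_t$ be its size.

**Theorem 1.** Let $\alpha=\beta=0$.

(a) Every strategy satisfies
$$I\le \mathbb E\sum_{t\le T}j(\lambda m_t).$$
Equality holds if and only if the trimmed pools are almost surely pairwise disjoint.

(b) Every fixed design $S_1,\dots,S_n$ satisfies $I\le\sum_t j(\lambda|S_t|)$.

The chain rule alone does not prove this, because one test can have arbitrarily large conditional information. Let $A_1,\dots,A_k$ be disjoint sets of size about $p^{1/k-1}$, none containing $z$. Suppose every $A_i\cup\{z\}$ has tested positive. Then the conditional information from testing $\{z\}$ tends to $(k-1)^2/4$ as $p\to0$. The theorem shows that such a gain never repays the tests used to prepare it.

**Corollary 2.** Consider $n$ error-free tests.

(a) With pools of size at most $M$, the maximum information over all strategies is exactly $n\kappa_M(p)$. It is attained exactly when the trimmed pools are disjoint and have maximizing sizes.

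(b) On a $\theta$-interval of length $L$, every strategy and estimator has maximum mean squared error at least $1/(\kappa n+4\pi^2/L^2)$.

(c) Every non-adaptive design is dominated, at all $p$ simultaneously, by the disjoint design with the same pool sizes. Its minimum information on an interval of length $L$ is at most $\pi^2n/(6L)$, and $\pi^2/6$ is best possible.

**Corollary 3.** Suppose an adaptive randomized algorithm estimates the number $d$ of defectives among $N$ items. Suppose that, for every defective set, it has relative error at most $\varepsilon$ with probability at least $1-\delta$, and uses at most $n$ error-free tests in expectation. If $N\ge\varepsilon^{-7}\log(1/\delta)$, then as $\varepsilon,\delta\to0$,
$$n\ge\Big(\frac2\kappa-o(1)\Big)\frac{\log(1/\delta)}{\varepsilon^2}.$$
The constant $2/\kappa=3.088\ldots$ is attained once $d$ is known within a constant factor.

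### Unknown error rates

Now let $\alpha,\beta\in(0,\frac12)$ and $\gamma=1-\alpha-\beta$. In terms of the three scores, the efficient information is
$$I_{\rm eff}=\min_{u,v}\operatorname{Var}(s_\theta+us_\alpha+vs_\beta).$$
Maximizing it is the $D_s$-optimality problem of [1]. Over all strategies with pools of size at most $M$, define
$$\mathcal K=\sup\frac{I}{\mathbb ET},\qquad \mathcal U=\sup\frac{I_{\rm eff}}{\mathbb ET}.$$
These are the optimal information per test with known and with unknown error rates. Let $\mathcal D$ be the second supremum restricted to pairwise disjoint pools, which includes all designs of [1]. Thus $\mathcal D\le\mathcal U\le\mathcal K$.

As in [1], optimality is local in the parameters. Repeating a strategy on new individuals realizes its ratio asymptotically under a large fixed budget.

**Theorem 4.**

(a) For all $p$ and $M$, $\mathcal K\le\gamma\,\kappa_M(p)$.

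(b) For fixed $p$ and $M$, $\mathcal U\to\kappa_M(p)$ as $\alpha,\beta\to0$.

(c) There is $c(\alpha,\beta)>0$ such that $\mathcal U\ge c(\alpha,\beta)\,\kappa_M(p)$ for all $M$ and all $p\le\frac12$.

**Theorem 5.** Fix $\alpha,\beta$ and put
$$C=\exp\Big(-\sum_{k\ge1}\frac{e_k}{k}\Big),\qquad 
e_k=\sum_{i=0}^k\binom ki\min\{\beta^i(1-\beta)^{k-i},\,(1-\alpha)^i\alpha^{k-i}\}.$$
Then $C>0$, and as $Mp\to0$, uniformly in $M$,
$$\mathcal U\sim\mathcal K\sim C\,Mp,\qquad\text{whereas}\qquad \mathcal D=O\big((Mp)^4\big).$$

The asymptotically optimal strategy is simple. Take $M$ new individuals. Retest their pool as long as its likelihood ratio favours "positive", up to a cap, and then take a new pool.

For the chlamydia assay of [1], $\alpha=0.07$ and $\beta=0.04$, which gives $C\approx0.85$.

## 2. Proof of Theorem 1

Information averages over the seed, so assume the strategy is deterministic. It is then a finite binary tree involving finitely many individuals. Discard nodes of probability zero. For part (a), replace every pool by its trimmed version, which changes no result. Skip empty pools.

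Let $\eta$ be a Poisson process of points $(z,s)$, with rate $\lambda$ in time $s\in(0,1)$ for each individual $z$. Declare $z$ positive if it has a point. Time is an auxiliary variable, unrelated to the order of the tests.

The idea is to raise $\lambda$ by speeding up each individual's clock. The law of the statuses depends only on the total extra intensity each individual receives. We may therefore distribute that intensity over time as we like, and differently for each leaf of the tree.

### Speed profiles

For $y>0$ put
$$h_y(s)=\frac{ye^{ys}}{e^y-1},\qquad G_y(s)=\int_s^1h_y,\qquad r_y(s)=\frac{h_y(s)}{G_y(s)}=\frac{y}{e^{y(1-s)}-1}.$$
Thus $h_y$ is a probability density on $(0,1)$, bounded by $1+y$, with hazard rate $r_y$. The hazard decreases in $y$ and is at most $1/(1-s)$. Direct integration gives
$$x\int_0^1h_x(s)^2e^{-xs}\,ds=j(x).\tag{1}$$

**Lemma 6.** If a density $H$ on $(0,1)$ has hazard $r$ with $r_y(s)\le r(s)\le1/(1-s)$, then $\int H^2\le\int h_y^2$.

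*Proof.* Let $D(s)=\int_s^1H$ and $k(s)=G_y(s)^{-2}\int_s^1h_y^2$. Then $k'=2r_yk-r_y^2$. By Cauchy–Schwarz, $k\ge1/(1-s)\ge r\ge r_y$. Hence, almost everywhere,
$$(D^2k)'+H^2=D^2\big[(k-r)^2-(k-r_y)^2\big]\le0 .$$
Integrating gives $\int_0^sH^2\le k(0)=\int_0^1 h_y^2$ for every $s<1$. ∎

We carry along a cap $B\in(0,\infty]$. Theorem 1 uses $B=\infty$, and Corollary 3 uses a finite cap. Put
$$x_t=\lambda|S_t|,\qquad y_t=\min(x_t,B),\qquad J_B(x)=x\int_0^1h_{\min(x,B)}(s)^2e^{-xs}\,ds.$$
By (1), $J_\infty=j$.

### A change of measure for each leaf

Fix a leaf $\ell$, with pools $S_1,\dots,S_T$. The following definitions apply to every configuration $\eta$, whether or not it leads to $\ell$.

Call $S_t$ **vacant** at time $s$ if $\eta$ has no point in $S_t\times(0,s)$. Call $z$ **active** if it belongs to a vacant pool. For active $z$, let $b_z(s)$ be the least $y_t$ among the vacant pools containing $z$. For inactive $z$, let $b_z(s)=\max_ty_t$. Then $b_z$ is nondecreasing in $s$. Define
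$$H_z(s)=r_{b_z(s)}(s)\exp\Big(-\int_0^sr_{b_z(v)}(v)\,dv\Big),\qquad w^\ell_z(s)=H_z(s)\mathbf 1\{z\text{ is active at }s\}.$$
Both depend only on points strictly before $s$. Since $b_z$ is nondecreasing and $r_y$ decreases in $y$,
$$\int_0^1H_z=1,\qquad H_z(s)\le h_{b_z(s)}(s).\tag{2}$$

Let $P_\lambda(\ell)$ be the probability of the leaf and $U(\ell)=\partial_\theta\log P_\lambda(\ell)$ its score. Put $\psi(u)=u-\log(1+u)$.

**Lemma 7.** If $|\varepsilon|(1+\max_ty_t)<1$, then
$$\log\frac{P_{\lambda(1+\varepsilon)}(\ell)}{P_\lambda(\ell)}\ \ge\ \varepsilon U(\ell)-\mathbb E\Big[\sum_{(z,s)\in\eta}\psi\big(\varepsilon w_z^\ell(s)\big)\,\Big|\,\ell\Big].\tag{3}$$

*Proof.* Let $Q$ be the law under which $z$ has predictable intensity $\lambda(1+\varepsilon H_z(s))$. Write $N_z(s)$ for its count and $\Lambda_z(s)$ for its integrated intensity. For constants $a_z\in(0,1]$, the process
$$\prod_za_z^{N_z(s)}e^{(1-a_z)\Lambda_z(s)}$$
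is a bounded $Q$-martingale. By (2), $\Lambda_z(1)=\lambda(1+\varepsilon)$ is deterministic. So the counts $N_z(1)$ are independent Poisson variables with this mean, and $Q(\ell)=P_{\lambda(1+\varepsilon)}(\ell)$.

Now keep only the points that arrive at active individuals. These include the earliest point of each pool. They therefore determine vacancy at all times, the weights $w^\ell$, and the event $\ell$. Their intensity at an active $z$ is $\lambda$ under the original law and $\lambda(1+\varepsilon w_z^\ell)$ under $Q$. The likelihood ratio formula for point processes [12, Ch. VI] gives
$$\frac{P_{\lambda(1+\varepsilon)}(\ell)}{P_\lambda(\ell)}=\mathbb E[R_\varepsilon\mid\ell],\qquad 
R_\varepsilon=\prod_{(z,s)\in\eta}\big(1+\varepsilon w_z^\ell(s)\big)\exp\Big(-\varepsilon\lambda\sum_z\int_0^1w^\ell_z\Big).$$
We have $\log R_\varepsilon=\varepsilon Z-\sum\psi(\varepsilon w^\ell)$, where $Z=\partial_\varepsilon R_\varepsilon|_{\varepsilon=0}$. The weights are bounded, so we may differentiate under the expectation. This gives $\mathbb E[Z\mid\ell]=U(\ell)$. Jensen's inequality now yields (3). ∎

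### Charging the weights to tests

Let $\ell(\eta)$ be the leaf actually reached, and put
$$\mathcal E=\mathbb E\sum_{(z,s)\in\eta}w_z^{\ell(\eta)}(s)^2 .$$
Average (3) over the leaves, using $\mathbb EU=0$ and $\psi(u)\le u^2/2$ for $u\ge0$. For small $\varepsilon>0$ this gives $\mathrm{KL}(P_\lambda\|P_{\lambda(1+\varepsilon)})\le\varepsilon^2\mathcal E/2$. Letting $\varepsilon\downarrow0$,
$$I\le\mathcal E.\tag{4}$$

By (2), a point $(z,s)$ of nonzero weight is the earliest point of some pool $S_t$ for which
$$w_z^\ell(s)\le h_{y_t}(s).\tag{5}$$
In a fixed design, the earliest time in $S_t$ has density $x_te^{-x_ts}$ on $(0,1)$. So (1), (4) and (5) prove part (b).

In an adaptive strategy the point may itself have caused $S_t$ to be chosen. The next lemma handles this.

**Lemma 8.** For a trimmed strategy, $\mathcal E\le\mathbb E\sum_{t\le T}J_B(x_t)$.

*Proof.* We use the Mecke formula [13, Ch. 4]: for $F\ge0$,
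$$\mathbb E\sum_{(z,s)\in\eta}F(z,s,\eta)=\lambda\sum_z\int_0^1\mathbb EF(z,s,\eta+\delta_{(z,s)})\,ds.$$

Let test $t$ pay $h_{y_t}(s)^2$ to its earliest point $(z,s)$, unless that point is the only point of one of $S_1,\dots,S_{t-1}$.

*Step 1: the expected total payment is at least $\mathcal E$.*

Call a point **solitary** if it is the only point of some tested pool. By (5), a non-solitary point receives at least its squared weight.

For solitary points, apply the Mecke formula and fix $\eta$ and $z$. The leaf $\ell=\ell(\eta+\delta_{(z,s)})$ does not depend on $s$. The added point is solitary exactly when some pool of $\ell$ contains $z$ and has no point of $\eta$. This condition does not depend on $s$ either. Suppose it holds, and let $S_t$ be the first such pool. Then test $t$ pays $h_{y_t}(s)^2$ to the added point.

The weight of the added point is $w_z^\ell(s)$ computed from $\eta$ alone, because weights depend only on earlier points. In $\eta$ the pool $S_t$ is always vacant. So $z$ is always active and $b_z(s)\le y_t$. Lemma 6 gives
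$$\int_0^1w_z^\ell(s)^2\,ds\le\int_0^1h_{y_t}(s)^2\,ds.$$
Thus the solitary points are also covered in expectation.

*Step 2: bounding the payments.*

Fix a node $v$ of the tree, with pool $S_v$ and parameters $x_v,y_v$. Suppose $\eta+\delta_{(z,s)}$ reaches $v$ and the added point is paid there. Deleting that point changes no earlier result, because it is not the only point of any earlier pool. So $\eta$ reaches $v$, and $S_v$ is vacant at time $s$. By the Mecke formula, the expected payment at $v$ is at most
$$x_v\int_0^1h_{y_v}(s)^2\,\mathbb P(\text{reach }v,\ S_v\text{ vacant at }s)\,ds.$$

Condition on the earlier negative pools having no points. They are disjoint from $S_v$, by trimming. On the remaining individuals, reaching $v$ is an increasing event and vacancy is a decreasing event. Both depend on finitely many independent indicators, namely whether each individual has a point before $s$ and whether it has one after. By Harris's inequality [14], such events are negatively correlated:
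$$\mathbb P(S_v\text{ vacant at }s\mid\text{reach }v)\le e^{-x_vs}.\tag{6}$$
The expected payment at $v$ is therefore at most $\mathbb P(\text{reach }v)J_B(x_v)$. Summing over $v$ proves the lemma. ∎

With $B=\infty$, (4) and Lemma 8 give the inequality in (a). If the trimmed pools are disjoint, the chain rule gives equality.

Otherwise, take a node $v$ at which the trimmed pools first overlap. The earlier pools are pairwise disjoint, so the left side of (6) equals
$$e^{-x_vs}\prod_{t\text{ earlier, positive}}\frac{1-e^{-x_t+\lambda s|S_t\cap S_v|}}{1-e^{-x_t}}<e^{-x_vs}.$$
The inequality in (a) is then strict. ∎

## 3. Proofs of the corollaries

**Corollary 2.** Part (a) is immediate from Theorem 1(a).

For (b), use the van Trees inequality [15]. It bounds the Bayes risk below by the reciprocal of the average information plus the information of the prior. A squared-cosine prior on the interval has information $4\pi^2/L^2$.

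The first statement of (c) is Theorem 1(b). It implies
$$\int_{\mathbb R} I\,d\theta\le n\int_0^\infty\frac{x\,dx}{e^x-1}=\frac{\pi^2n}6 ,$$
which gives the second. For sharpness, take the interval $[-2L,-L]$ and disjoint pools of random size $\lceil e^u\rceil$, with $u$ uniform on $[L-\sqrt L,\,2L+\sqrt L]$. As $L\to\infty$, the information per test is $(\pi^2/6+o(1))/(L+2\sqrt L)$, uniformly on the interval. ∎

**Corollary 3.** Take $B=5$, so that all weights are at most 6. We have $J_5\le\kappa$:

- For $x\le5$, $J_5(x)=j(x)$.
- For $5\le x\le11$, $J_5(x)\le\frac{11}5j(5)<0.38$.
- For $x\ge11$, $J_5(x)\le\big(\frac5{e^5-1}\big)^2\frac x{x-10}<0.02$.

Make the items independently defective with parameter $\lambda=\varepsilon^2$. Put $\zeta=\varepsilon+10\varepsilon^2$ and $P_\pm=P_{\lambda(1\pm\zeta)}$. Apply (3) with both signs, using $\psi(u)\le u^2/(2(1-|u|))$. Theorem 1 gives $\mathbb E|U|\le\sqrt{\kappa n}$. So Jensen's inequality and Lemma 8 give
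$$-\log\mathbb E_\lambda\frac{\min(P_+(\ell),P_-(\ell))}{P_\lambda(\ell)}\le\zeta\sqrt{\kappa n}+\frac{\zeta^2\kappa n}{2(1-6\zeta)},\tag{7}$$
where the expectation includes the seed.

For small $\varepsilon$, Chernoff's bound shows that under $P_\pm$, with probability at least $1-\delta$, the number $d$ is within a factor $1\pm2\varepsilon^2$ of $N\lambda(1\pm\zeta)$. Comparing the algorithm's output with $N\lambda$ therefore distinguishes $P_+$ from $P_-$, with each error probability at most $2\delta$. Hence the expectation in (7) is at most $4\delta$. Solving (7) for $n$ gives the lower bound.

For attainment, use independent random pools. From a constant-factor estimate, $O(\varepsilon^{-1}\log(1/\delta))$ tests give $d'=d(1+O(\sqrt\varepsilon))$ with probability $1-\delta/2$. Then include each item in each further pool with probability $1-e^{-x_*/d'}$, where $x_*$ maximizes $j$. The results are independent, and negative with probability $e^{-x_*d/d'}$. By Bernstein's inequality, inverting the observed frequency fails with probability at most $2\exp(-(1-o(1))\kappa n\varepsilon^2/2)$. ∎

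## 4. Proof of Theorem 4

**(a)** Realize each test by an independent switch. It reports the truth with probability $\gamma$, "positive" with probability $\beta$, and "negative" with probability $\alpha$. Revealing the switches cannot decrease the information about $\theta$. Given all the switches, the strategy is an error-free strategy consisting of the truthful tests. Their expected number is $\gamma\,\mathbb ET$, because switch $t$ is independent of $\{T\ge t\}$. Apply Theorem 1.

**(b)** We use the classical fact that replication identifies error rates (see, for example, [16]). By Cauchy–Schwarz, any statistic $\phi$ with $\partial_\alpha\mathbb E\phi=\partial_\beta\mathbb E\phi=0$ satisfies
$$I_{\rm eff}\ge\frac{(\partial_\theta\mathbb E\phi)^2}{\operatorname{Var}\phi}.\tag{8}$$
The strategy and the statistic are held fixed when differentiating.

Take $m$ new individuals, and put $x=\lambda m$ and $q=e^{-x}$. Test their pool three times with probability $f$, and once otherwise. From the results $Y_i\in\{0,1\}$ form $Z_i=(Y_i-\beta)/\gamma$ and
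$$\Psi=Z_1Z_2+Z_1Z_3+Z_2Z_3-2Z_1Z_2Z_3 .$$
Let $\phi=Z_1$ after a single test. After three tests let $\phi=\bar Z+(\Psi-\bar Z)/f$, where $\bar Z$ is the average of the $Z_i$.

For all parameter values, $\mathbb E\phi=\mathbb E\Psi$. Given the pool's true status $\omega\in\{0,1\}$, the mean of $\Psi$ is $3t^2-2t^3$, where $t=\mathbb E[Z_1\mid\omega]$. At the design parameters $t=\omega$, which is a stationary point. So (8) applies, with $\partial_\theta\mathbb E\phi=xq$.

Write $Z_i=\omega+\epsilon_i$. Then
$$\Psi=\omega+(1-2\omega)(\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)-2\epsilon_1\epsilon_2\epsilon_3 .$$
Given $\omega$, the $\epsilon_i$ are independent and centred. Their variance is $v_0=\beta(1-\beta)/\gamma^2$ or $v_1=\alpha(1-\alpha)/\gamma^2$. Hence
$$\mathcal U\ge\frac{x^2q^2}{(1+2f)\,[\,q(1-q)+qF(v_0)+(1-q)F(v_1)\,]},\tag{9}$$
where
$$F(v)=(1-f)v+\frac{(1-f)^2v/3+3v^2+4v^3}{f}.$$
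With $f=\sqrt{\alpha+\beta}\to0$, the right side of (9) tends to $j(x)$. Together with (a), this proves (b).

**(c)** For $Mp$ below some constant $x_0>0$, use Theorem 5 (proved independently below) and $\kappa_M(p)\le2Mp$. Otherwise some $m\le M$ has $\lambda m\in[x_0,x_0+\log2]$. Then (9) with $f=1$ is bounded below by a positive constant. ∎

**Example.** In the chlamydia study of [1], $p=0.07$ and $M=61$. The $D_s$-optimal design found there has efficient information about $0.129$ per test. Formula (9) with $m=19$ and $f=0.3$ gives $0.220$. No strategy can exceed $0.577$.

## 5. Proof of Theorem 5

### Disjoint pools

A new pool with $x=\lambda m$ tests positive with probability $\pi=1-\alpha-\gamma e^{-x}$, which lies in $[\beta,1-\alpha]$. We have
$$|(\partial_\theta+\gamma\,\partial_\alpha)\pi|=\gamma\,\big(1-(1+x)e^{-x}\big)\le\gamma x^2/2 .$$
So each test carries information $O((Mp)^4)$ in this fixed direction. Hence $\mathcal D=O((Mp)^4)$.

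### A random walk

Let $P_0$ and $P_1$ be the laws of repeated results $Y_1,Y_2,\dots$ on a truly negative and a truly positive pool. Let $\xi(Y)$ be the log-likelihood ratio of one result, $P_1$ against $P_0$. Put
$$W_k=\sum_{i\le k}\xi(Y_i),\qquad \sigma=\inf\{k\ge1:W_k\le0\},\qquad a=P_1(\sigma=\infty),\qquad b=E_0\sigma .$$
Abandoning a candidate at time $\sigma$ is the rule known to be optimal in quickest search [17, 18].

By Chernoff's bound there is $c<1$ with
$$P_0(W_k>0)\le c^k,\qquad P_1(W_k\le0)\le c^k.\tag{10}$$
Sparre Andersen's identity [19, XII.7] states that
$$1-Et^\sigma=\exp\Big(-\sum_{k\ge1} \frac{t^k}{k}P(W_k\le0)\Big),\qquad 0<t<1.$$
Let $t\uparrow1$, first dividing by $1-t$ in the case of $P_0$. This gives
$$a=\exp\Big(-\sum_k\frac{P_1(W_k\le0)}k\Big),\qquad b=\exp\Big(\sum_k\frac{P_0(W_k>0)}k\Big).$$
Since $e_k=P_1(W_k\le0)+P_0(W_k>0)$, we obtain $C=a/b>0$.

**Lemma 9.** There is a nondecreasing function $V:\mathbb R\to[0,\infty)$ such that $V(0)=0$, $V(s)\sim e^s$ as $s\to\infty$, and
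$$E_0V(s+\xi(Y_1))\le V(s)+C\quad\text{for all }s.$$

*Proof.* Let $\sigma_s=\inf\{k\ge0:s+W_k\le0\}$ and
$$V(s)=e^sP_1(\sigma_s=\infty)-CE_0\sigma_s .$$
Then $V=0$ on $(-\infty,0]$. As $s\to\infty$, $P_1(\sigma_s=\infty)\to1$ and $E_0\sigma_s=O(s)$, so $V(s)\sim e^s$.

Let $0=T_0<T_1<\cdots$ be the weak descending ladder times of $W$. Decomposing at these times gives
$$E_0\sigma_s=b\sum_{i\ge0}P_0(s+W_{T_i}>0).$$
Under $P_1$ there is a last finite ladder time. Decomposing at it and changing measure gives
$$P_1(\sigma_s=\infty)=a\sum_{i\ge0}E_0\big[e^{W_{T_i}};\ s+W_{T_i}>0\big].$$
Since $Cb=a$,
$$V(s)=a\sum_{i\ge0}E_0\big(e^{s+W_{T_i}}-1\big)^+ .$$
So $V$ is nonnegative and nondecreasing.

For $s>0$, conditioning on the first step gives $E_0V(s+\xi)=V(s)+C$. For $s=0$ it gives $E_0V(\xi)=a-C(b-1)=C$. Monotonicity covers $s<0$. ∎

### Upper bound on $\mathcal K$

Fix an integer $K$ and a deterministic strategy. All error terms below are uniform over strategies as $Mp\to0$, with $K,\alpha,\beta$ fixed.

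Enlarge the record as follows. Call a test **live** if its pool contains nobody already revealed to be positive. As soon as an individual $z$ has been in $K$ live tests, reveal its status $X_z\in\{0,1\}$. Simultaneous revelations are made one at a time, and the strategy ignores them.

There are at most $MT/K$ revelations. By data processing and the chain rule, $I$ is at most the expected sum of the conditional informations of all tests and revelations. Tests that are not live contribute zero.

*Step 1: the posterior is weakly dependent.* This is a contraction argument of Dobrushin type.

At any moment, let $\mu$ be the posterior law of the unrevealed statuses, and let $N$ be their sum. The law $\mu$ is proportional to $(p/(1-p))^N$ times one likelihood factor for each live test. Therefore
$$\partial_\theta E_\mu g=\frac\lambda p\operatorname{Cov}_\mu(g,N).\tag{11}$$
Call two individuals neighbours if they share a live test. Each unrevealed individual has at most $KM$ neighbours. Given all other statuses, its probability of being positive is at most
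$$\rho=\frac p{1-p}\Big(\frac{1-\alpha}\beta\Big)^K=O(p).$$

Let $D$ be the maximum of $|E[N\mid X_z=1]-E[N\mid X_z=0]|$, over all $z$ and all laws obtained from $\mu$ by fixing some other statuses. Take a maximizing choice, and let $\Gamma$ be the set of unfixed neighbours of $z$. By the Markov property,
$$E[N\mid X_z,X_\Gamma]=X_z+g(X_\Gamma)$$
for some function $g$. Changing one coordinate at a time gives $|g(y)-g(0)|\le D|y|$, where $|y|$ counts the ones in $y$. Also $E[|X_\Gamma|\mid X_z]\le KM\rho$. Thus $D\le1+2KM\rho D$, and so
$$D\le1+o(1).$$

*Step 2: the tests contribute little.*

Let $S$ be the unrevealed part of a live pool. It is truly positive with conditional probability $Q\le M\rho$. Changing one coordinate at a time again,
$$|\operatorname{Cov}_\mu(\mathbf 1\{X_S\ne0\},N)|=(1-Q)\,\big|E_\mu N-E_\mu[N\mid X_S=0]\big|\le DM\rho .$$
The result is positive with probability $\beta+\gamma Q\in[\beta,1-\alpha]$. By (11), its conditional information is $O((Mp)^2)$.

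*Step 3: the revelations.*

By (11), revealing $z$ contributes at most
$$(\lambda/p)^2D^2\mu(X_z=1)\le(1+o(1))\,\mu(X_z=1).$$
Let $L_z$ be the running sum of $\xi(Y_t)$ over the live tests containing $z$, frozen when $z$ is revealed. If none of these tests contains another positive individual, the odds for $X_z=1$ given the other statuses are exactly $e^{L_z}p/(1-p)$. So
$$\mu(X_z=1)\le\frac{p}{1-p}e^{L_z}+\rho\,\mu(\text{some live test of $z$ is truly positive}).$$
The expected number of truly positive live tests is at most $M\rho\,\mathbb ET$, and each has at most $M$ members. The second terms therefore sum to at most $(M\rho)^2\,\mathbb ET$ in expectation. Combining this with Step 2,
$$I\le(1+o(1))\,p\;\mathbb E\!\!\sum_{z\text{ revealed}}\!\!e^{L_z}+O((Mp)^2)\,\mathbb ET.\tag{12}$$

*Step 4: the potential.*

The sum $\sum_zV(L_z)$ starts at zero. A live test changes at most $M$ of its terms, and its result has conditional law $(1-Q)P_0+QP_1$. Each $L_z$ is bounded in terms of $K$. So by Lemma 9, each changed term increases in conditional mean by at most $C+O(M\rho)$. At the end of the experiment,
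$$\mathbb E\sum_zV(L_z)\le(C+o(1))M\,\mathbb ET .$$

For each $\delta>0$, Lemma 9 gives a constant $B_\delta$ with $e^s\le(1+\delta)V(s)+B_\delta$ for all $s$. There are at most $MT/K$ revelations, so (12) yields
$$\limsup_{Mp\to0}\frac{\mathcal K}{Mp}\le(1+\delta)C+\frac{B_\delta}K .$$
Letting $K\to\infty$ and then $\delta\to0$ gives $\limsup\mathcal K/(Mp)\le C$.

### Lower bound on $\mathcal U$

Put $x=\lambda M\sim Mp$ and $K=\lceil x^{-1/2}\rceil$. Test one pool of $M$ new individuals $\tau=\min(\sigma,K)$ times. The expected number of tests is at most $b+xK=b+o(1)$.

Let $\mathcal S=\{\sigma>K\}$. Then $P_1(\mathcal S)\to a$ and $P_0(\mathcal S)\le c^K$. We correct the indicator of $\mathcal S$ so that (8) applies.

For the first $k$ results, let $A_k$ be the score for $\alpha$ under $P_1$, and $B_k$ the score for $\beta$ under $P_0$. Both are $O(k)$ in absolute value. Wald's identities give $E_1A_\tau=0$ and $E_1A_\tau^2=E_1\tau/(\alpha(1-\alpha))$. Also $aK\le E_1\tau\le K$, and (10) gives $P_1(\sigma=k)\le c^k$. Subtracting the bounded contribution of $\{\sigma\le K\}$, we get
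$$E_1[A_K;\mathcal S]=O(1),\qquad E_1[A_K^2;\mathcal S]\asymp K.\tag{13}$$

Consider the observable statistic
$$\phi=\mathbf 1_{\mathcal S}\,(1-uA_K)-vY_1 .$$
Its mean has zero derivative in $\alpha$ and in $\beta$ exactly when
$$E_1[A_K;\mathcal S]-uE_1[A_K^2;\mathcal S]+v=0,\qquad v=E_0[(1-uA_K)B_K;\mathcal S].$$
By (13) and $P_0(\mathcal S)\le c^K$, for large $K$ these linear equations have a solution with $u=O(1/K)$ and $v=O(Kc^K)$. For that solution,
$$E_1\phi=a+o(1),\qquad E_1\phi^2=a+o(1),\qquad E_0\phi^2=O(c^K)=o(x).$$

The pool is truly positive with probability $1-e^{-x}$. Hence
$$\partial_\theta\mathbb E\phi=xe^{-x}(E_1\phi-E_0\phi)=(a+o(1))x,\qquad \mathbb E\phi^2=(a+o(1))x .$$
By (8), $I_{\rm eff}\ge(a-o(1))x$. Dividing by the expected number of tests gives $\mathcal U\ge(C-o(1))Mp$. Since $\mathcal U\le\mathcal K$, Theorem 5 follows. ∎

## 6. What remains open

For fixed positive error rates and $Mp$ not small, Theorem 4 determines the optimum only up to a constant factor. The model also excludes specimen costs, dilution, and errors that persist when a specimen is retested. The gains from retesting in (9) and Theorem 5 rely on the errors being independent.
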